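\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\id}{Id}
\newcommand{\D}{\mathbb{D}}
\newcommand{\db}{\overline{\partial}}

\title{Parts of Bergman shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Beurling's theorem, restricting the shift to a non-zero invariant subspace of the Hardy space produces nothing but the shift. We determine, up to similarity, which operators arise from the invariant subspaces of the weighted Bergman spaces $A^2_\alpha$, with no restriction on the index. They are the subnormal operators whose powers tend to zero, whose left resolvent grows linearly, and whose spectral measure has finite trace density. The threshold for occurring in $A^2_\alpha$ is density $\alpha+1$. For finite index, the density is an average of the Cowen--Douglas curvature. The proof combines interlacing polynomials, Seip's interpolation theorem and a plank lemma.
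\end{abstract}

\section{Introduction}

Beurling's theorem answers two questions at once. It lists the invariant subspaces of $H^2$, and it identifies the operators that the shift induces on them. Both questions become much harder in the weighted Bergman spaces. Write
$$
\delta(z) = 1-|z|^2, \qquad d\tau = \frac{|dz|^2}{\pi\,\delta(z)^2}.
$$
For $\alpha>-1$, let $A^2_\alpha$ be the space of holomorphic functions on the unit disk with
$$
\|f\|_{A^2_\alpha}^2 = (\alpha+1)\int_\D |f|^2\,\delta^{\alpha+2}\,d\tau<\infty .
$$
Building on work of Heins \cite{heins} and Kraus \cite{kraus}, Ivrii conjectured in \cite{ivrii}, and recently established in \cite{ivrii2}, an answer to the first question for singly generated subspaces:

\begin{theorem}[Ivrii]
\label{ivrii-thm}
Every non-zero singly generated invariant subspace of $A^2_1$ is the subspace $[I']$ generated by the derivative of an inner function $I$, which is unique modulo $\aut(\D)$.
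\end{theorem}

By a theorem of Shimorin \cite{shimorin}, these are exactly the invariant subspaces $M\subset A^2_1$ whose {\em index} $\dim (M\ominus zM)$ is one. In general the index can be any positive integer or infinity \cite{ABFP}.

This paper is about the second question. A {\em part of $A^2_\alpha$} is the restriction of multiplication by $z$ to a non-zero invariant subspace of $A^2_\alpha$. Which operators are parts? Richter \cite{richter} showed that different subspaces never give unitarily equivalent parts, so it is natural to work up to similarity.

\subsection{Admissible operators}

All Hilbert spaces below are separable. A part $T$ is subnormal, its powers tend to zero strongly, and there is a $c>0$ such that
\begin{equation}
\label{eq:R}
\|(T-z)f\|\ge c\,(1-|z|)\|f\| \qquad \text{for all } z\in\D \text{ and all } f.
\end{equation}
We call an operator with these three properties {\em admissible}. Its {\em index} is $\dim\ker T^*$.

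There is one more obstruction, which is a matter of size. Let $S$ be an admissible operator on $H$, and let $E$ be the compression to $H$ of the spectral measure of its minimal normal extension. The {\em trace measure} of $S$ is
$$
m_S(B)=\tr E(B), \qquad B\subset\D .
$$
If $H\subset L^2(\mu)$ is a space of holomorphic functions with reproducing kernel $K$, then $dm_S=K(z,z)\,d\mu$. For $A^2_\alpha$ itself, this is $(\alpha+1)\tau$.

Let $\varphi_a(z)=(a-z)/(1-\overline az)$ and $B(a,r)=\{|\varphi_a|<r\}$, and put
$$
q(a,z)=1-|\varphi_a(z)|^2=\frac{\delta(a)\delta(z)}{|1-\overline az|^2}.
$$
Following Seip \cite{seip}, we define the {\em density} of a measure $\nu$ on the disk by
$$
\dens\nu=\limsup_{r\to1}\ \sup_{a\in\D}\ \frac{1}{\log\frac1{1-r}}\int_{B(a,r)}q(a,z)\,d\nu(z).
$$
With this normalization, $\dens\tau=1$. We write $\dens S=\dens m_S$. The density of a sequence is that of its counting measure.

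Finally, an {\em eigenframe for $T$ over a sequence $\Lambda\subset\D$} is a family of vectors $(h_\lambda)_{\lambda\in\Lambda}$ such that
$$
T^*h_\lambda=\overline\lambda h_\lambda, \qquad \sum_{\lambda\in\Lambda}|\langle f,h_\lambda\rangle|^2\asymp\|f\|^2 .
$$
Points of $\Lambda$ may be repeated, unless we say that $\Lambda$ is {\em separated}, which always refers to the hyperbolic metric.

\begin{theorem}
\label{main-thm}
Let $T$ be an operator on a non-zero Hilbert space and let $\alpha>-1$. The following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $T$ is similar to a part of $A^2_\beta$ for some $-1<\beta<\alpha$.
\item[{\rm (b)}] $T$ is similar to an admissible operator $S$ with $\dens S<\alpha+1$.
\item[{\rm (c)}] $T$ satisfies \eqref{eq:R} and has an eigenframe over a separated sequence $\Lambda$ with $\dens\Lambda<\alpha+1$.
\end{enumerate}
When these conditions hold, $T$ is also similar to a part of $A^2_\alpha$.
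\end{theorem}

In (b), the index and the multiplicity of the normal extension may be infinite, and the spectral measure may be singular. The Bergman space in (a) is always the scalar one.

\subsection{Finite index}

Suppose that $S$ is admissible of finite index $n$. Choose a basis $\gamma_1(z),\dots,\gamma_n(z)$ of $\ker(S-z)^*$ which depends anti-holomorphically on $z\in\D$, see \cite{CD}, and set
$$
u_S(z)=\log\det\bigl(\langle\gamma_i(z),\gamma_j(z)\rangle\bigr)+n\log\delta(z).
$$
This function is defined up to a harmonic summand. Apart from normalization, its Laplacian is the trace of the Cowen--Douglas curvature, less the same quantity for the Hardy shift of multiplicity $n$. A similarity changes $u_S$ by a bounded function.

\begin{theorem}
\label{finite-thm}
An admissible operator $S$ of finite index has finite density, given by
\begin{equation}
\label{eq:dens-formula}
\dens S=\limsup_{r\to1}\ \sup_{a\in\D}\ \frac{1}{\log\frac1{1-r}}\biggl(\int_0^{2\pi}u_S\bigl(\varphi_a(re^{i\theta})\bigr)\frac{d\theta}{2\pi}-u_S(a)\biggr).
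\end{equation}
It is similar to a part of $A^2_\alpha$ if $\alpha+1>\dens S$, and it is not if $\alpha+1<\dens S$.
\end{theorem}

Thus for finite index, the three evident properties of a part characterize the parts of weighted Bergman spaces up to similarity. Here is a concrete case in which we can also settle the endpoint:

\begin{corollary}
\label{sum-cor}
For $2\le n<\infty$, the shift on $A^2_{\beta_1}\oplus\dots\oplus A^2_{\beta_n}$ is similar to a part of $A^2_\alpha$ if and only if
$$
\sum_i(\beta_i+1)<\alpha+1 .
$$
The same inequality is sufficient for countable direct sums.
\end{corollary}

Since $A^2_\alpha$ is a part of itself, both outcomes occur when $\dens S=\alpha+1$. No criterion in terms of the density can therefore decide the endpoint. Returning to inner functions, we find that their critical structures model all admissible operators of index one below the critical density:

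\begin{corollary}
\label{inner-cor}
Every admissible operator $S$ of index one with $\dens S<2$ is similar to the shift on $[I']\subset A^2_1$ for some inner function $I$. For any such $I$,
$$
2\log\frac{1}{1-|I|^2}=u_S+\text{\rm harmonic}+O(1).
$$
\end{corollary}

\subsection{Earlier work and ideas of the proof}

Previous similarity theorems compare an operator with a fixed model. Bourdon \cite{bourdon} determined the parts of the Bergman shift that are similar to the whole; see also \cite{zhu}. Kwon and Treil \cite{KT} gave a curvature criterion for similarity to the Hardy shift, and Douglas, Kwon and Treil \cite{DKT} did so for Bergman shifts. The closest constructions are those of Hedenmalm \cite{hedenmalm} and of Hedenmalm, Richter and Seip \cite{HRS}, who used sampling and interpolating sequences to produce particular subspaces of each index. In Theorem \ref{main-thm}, the entire operator is prescribed.

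The proof has two halves. In Section \ref{sec:frames}, we replace the spectral measure of $S$ by an eigenframe of almost the same density. Here we use the method of Marcus, Spielman and Srivastava \cite{MSS}. Its application to discretizing continuous frames is due to Freeman and Speegle \cite{FS}, and Bownik and van Velthoven \cite{BV} used it to find frames of nearly critical Beurling density. In the hyperbolic plane the boundary of a region is never negligible, so we control the number of points in every cell of a partition simultaneously.

In Section \ref{sec:embedding}, we pass an anti-holomorphic field of eigenvectors through the eigenframe. We do not prescribe its values, which would cost density. We only ask that at $\lambda$ it be a multiple of $h_\lambda$ of the right size, and we arrange this with a plank lemma.

\section{Background}

\subsection{Estimates in the disk}

We call a measure $\nu$ {\em tame} if $\sup_a\nu(B(a,1/2))<\infty$. Measures of finite density are tame. Summing over Whitney boxes, one finds for tame $\nu$ and $t>p>1$ that
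\begin{equation}
\label{eq:FR}
\int_{|1-\overline zw|\le\ell}\delta(w)^p\,d\nu(w)\lesssim\ell^p,
\qquad
\int_\D\frac{\delta(w)^p\,d\nu(w)}{|1-\overline zw|^t}\lesssim\delta(z)^{p-t}.
\end{equation}
In particular, if $s>0$ and $q=q(z,\cdot)$, then
\begin{equation}
\label{eq:FR2}
\int q^{1+s}d\nu\lesssim1,\qquad
\int\delta\,q^{1+s}d\nu\lesssim\delta(z),\qquad
\int\delta^{1/2}q^{(1+s)/2}d\nu\lesssim\delta(z)^{1/2}.
\end{equation}
For a sequence $\Lambda$, let $\Omega_\eta=\D\setminus\bigcup_{\lambda\in\Lambda}B(\lambda,\eta)$. If $\Lambda$ is separated and $\eta$ is small, Cauchy estimates on the annuli $B(\lambda,3\eta)\setminus B(\lambda,2\eta)$ give
\begin{equation}
\label{eq:holes}
\|g\|^2_{A^2_\alpha}\lesssim\int_{\Omega_\eta}|g|^2\,\delta^{\alpha+2}\,d\tau
\end{equation}
for every holomorphic $g$. Taking $\Lambda$ to be a single point proves \eqref{eq:R} for the shift on $A^2_\alpha$, with a constant that is uniform when $\alpha$ is bounded above.

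We use Seip's interpolation theorem \cite{seip} in the following form. Our density is twice his.

\begin{theorem}[Seip]
\label{seip-thm}
If $\Lambda$ is separated and $\dens\Lambda<2t$, there are holomorphic functions $g_a$, $a\in\Lambda$, such that $g_a(a)=\delta(a)^{-t}$, $g_a=0$ on $\Lambda\setminus\{a\}$, and $|g_a|\le C\delta^{-t}$ on $\D$, with $C$ independent of $a$.
\end{theorem}

An admissible operator $S$ is a contraction, since its norm equals its spectral radius. Also $E(\D)=\id$, because $\langle E(\partial\D)f,f\rangle=\lim\|S^kf\|^2=0$. From $\id-\overline aS=\delta(a)\id-\overline a(S-a)$, we see that \eqref{eq:R} implies
\begin{equation}
\label{eq:R2}
\|\varphi_a(S)f\|\ge c\|f\|,\qquad a\in\D,
\end{equation}
for some $0<c<1$. The converse is immediate. Hence $\varphi_a(S)$ is admissible as well, and its trace measure is the image of $m_S$ under $\varphi_a$.

\subsection{Selecting vectors}

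We write $vv^*$ for the operator $f\mapsto\langle f,v\rangle v$. We quote two results, from \cite{KLS} and from \cite{MSS,MSS3} respectively.

\begin{theorem}[Kyng--Luh--Song]
\label{KLS-thm}
Let $V_j$ be finitely many vectors in $\mathbb C^d$, and let $\xi_j$ be independent real random variables with finitely many values. Some outcome satisfies
$$
\Bigl\|\sum(\xi_j-\mathbb E\xi_j)V_jV_j^*\Bigr\|\le4\,\Bigl\|\sum\operatorname{Var}(\xi_j)\,\|V_j\|^2\,V_jV_j^*\Bigr\|^{1/2}.
$$
\end{theorem}

\begin{theorem}[Marcus--Spielman--Srivastava]
\label{MSS-thm}
Let $y_j$ be finitely many independent random vectors in $\mathbb C^d$ with finitely many values. Then
$$
\mathbb E\det\Bigl(x\id-\sum y_jy_j^*\Bigr)=\prod_j(1-\partial_{z_j})\det\Bigl(x\id+\sum z_j\,\mathbb E\,y_jy_j^*\Bigr)\Big|_{z=0}.
$$
This polynomial has real roots, and for some outcome the least eigenvalue of $\sum y_jy_j^*$ is at least its least root.
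\end{theorem}

We need a lower bound which survives when the number of vectors barely exceeds the dimension.

\begin{lemma}
\label{selection-lemma}
Suppose $0<\theta<1-1/k_0$, where $k_0$ is a positive integer. Let $A_1,\dots,A_n$ be positive semidefinite matrices with $\sum A_i\ge\id$, and let $k_i\ge k_0$ be integers with $\tr A_i\le\theta k_i$. Let $y_{il}$, $1\le l\le k_i$, be independent random vectors with finitely many values and $\mathbb E\,y_{il}y_{il}^*=A_i/k_i$. Then some outcome satisfies $\sum y_{il}y_{il}^*\ge c\id$, where $c=c(\theta,k_0)>0$.
\end{lemma}

\begin{proof}
{\em Step 1: one variable.} This step is the lower barrier estimate of Batson, Spielman and Srivastava \cite{BSS}. Let $g$ be a real-rooted polynomial, positive on $[0,\infty)$, with $g'(0)/g(0)\le\kappa k$. We claim that $h=(1+\partial/k)^Ng$ satisfies
\begin{equation}
\label{eq:barrier}
h>0\quad\text{and}\quad0\le h'/h\le\kappa k\qquad\text{on }\Bigl[-\frac{N}{k(1+\kappa)},\infty\Bigr).
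\end{equation}
The operator $1+\partial/k$ preserves real-rootedness, so by induction and scaling we may take $N=k=1$. Let $-r$ run over the roots of $g$. Put $\Phi=\sum1/r\le\kappa$ and $d=1/(1+\kappa)$, so that every $r$ exceeds $d$. Set
$$
P=\sum\frac1{r-d},\qquad Q=\sum\frac1{(r-d)^2},\qquad R=\sum\frac1{r(r-d)} .
$$
Then $P=\Phi+dR$, and Cauchy--Schwarz gives $d^2R^2\le d\Phi\,(Q-R)\le Q-R$. Hence
$$
(P-\Phi)(1+P)=d(1+\Phi)R+d^2R^2\le Q .
$$
The logarithmic derivative of $g+g'$ at $-d$ is therefore $P-Q/(1+P)\le\Phi$. It decreases to the right of $-d$, where $g+g'$ is positive. This proves \eqref{eq:barrier}.

{\em Step 2: several variables.} Let $p(z_1,\dots,z_n)$ be real stable, that is, a real polynomial with no zeros when all $\operatorname{Im}z_i>0$. The operators $1+\partial_j/k$ preserve this class, and fixing all but one variable at real values gives a real-rooted polynomial or zero, see \cite{MSS}. Say that $x\in\mathbb R^n$ is {\em above the roots} of $p$ if $p>0$ on $x+[0,\infty)^n$. At such points $\Phi^p_i=\partial_ip/p$ is non-negative.

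For such an $x$, let $g(t)=p(x+te_j)$, with roots $-r_l<0$. The real rational function $t\mapsto\Phi_i^p(x+te_j)$ has non-positive imaginary part in the upper half-plane, and is non-negative for $t\ge0$. Therefore
\begin{equation}
\label{eq:pick}
\Phi_i^p(x+te_j)=w_0+\sum_l\frac{w_l}{t+r_l},\qquad w_l\ge0 .
\end{equation}
In particular, $\Phi^p_i$ is non-increasing in each variable above the roots.

Suppose that $k\ge k_0$ and $\Phi_j^p(x)\le\kappa k$. Put
$$
\mathcal D=(1+\partial_j/k)^k,\qquad\eta=\frac{1-1/k_0}{1+\kappa}.
$$
We claim that $x-\eta e_j$ is above the roots of $\mathcal Dp$, and that
\begin{equation}
\label{eq:step}
\Phi_i^{\mathcal Dp}(x-\eta e_j)\le\Phi^p_i(x)\qquad\text{for all }i.
\end{equation}
The first assertion follows from monotonicity and \eqref{eq:barrier}, applied in the direction $e_j$ at each point of $x+[0,\infty)^n$. For the second, let $g_l=g/(t+r_l)$. Multiplying \eqref{eq:pick} by $g$ and applying $\mathcal D$, we get
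$$
\Phi_i^{\mathcal Dp}(x+te_j)=w_0+\sum_l w_l\,\frac{\mathcal Dg_l(t)}{\mathcal Dg(t)} .
$$
If $h=(1+\partial/k)^{k-1}g_l$, then $\mathcal Dg=(t+r_l)\mathcal Dg_l+h$ and $\mathcal Dg_l=h+h'/k$. By \eqref{eq:barrier} with $N=k-1$, at $t=-\eta$ we have
$$
\frac{\mathcal Dg}{\mathcal Dg_l}=r_l-\eta+\frac{1}{1+h'/(kh)}\ge r_l-\eta+\frac1{1+\kappa}\ge r_l .
$$
Comparison with \eqref{eq:pick} at $t=0$ proves \eqref{eq:step}.

{\em Step 3.} Multiplying all vectors by $(\sum A_i)^{-1/2}$, we may assume that $\sum A_i=\id$. The polynomial $p=\det\sum z_iA_i$ is real stable. After a change of signs, Theorem \ref{MSS-thm} gives
$$
\mathbb E\det\Bigl(x\id+\sum y_{il}y_{il}^*\Bigr)=\Bigl(\prod_i(1+\partial_i/k_i)^{k_i}p\Bigr)(x,\dots,x).
$$
Fix $0<t<1-1/k_0-\theta$. The point $(t,\dots,t)$ is above the roots of $p$, and there $\Phi_i^p=(\tr A_i)/t\le\kappa k_i$ with $\kappa=\theta/t$. Applying Step 2 once in each variable shows that the displayed polynomial is positive for $x\ge t-\eta$. By the choice of $t$, we have $c=\eta-t>0$. The last assertion of Theorem \ref{MSS-thm} completes the proof.
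\end{proof}

\subsection{A plank lemma}

The next lemma is in the spirit of Ball's complex plank theorem \cite{ball}. The idea of maximizing a product of linear forms appears in Ortega-Moreno's proof of that theorem \cite{ortega}.

\begin{lemma}
\label{plank-lemma}
Let $(M_{\lambda a})$ be a matrix indexed by a countable set, and let $w_\lambda>0$. Suppose that
$$
|M_{aa}|\ge c>0,\qquad\sum_a|M_{\lambda a}|<\infty,\qquad\sum_\lambda w_\lambda|M_{\lambda a}|\le Cw_a .
$$
Then there is a bounded sequence $\xi$ with $|(M\xi)_\lambda|\ge c/2$ for all $\lambda$.
\end{lemma}

\begin{proof}
First let the index set be finite. Choose a complex vector $\xi$ which maximizes
$$
\sum_\lambda w_\lambda\bigl(\log|(M\xi)_\lambda|^2-|\xi_\lambda|^2\bigr).
$$
Replace $\xi_a$ by $\xi_a+e^{i\theta}$ and average over $\theta$. By Jensen's formula, $|(M\xi)_\lambda|$ is replaced by $\max(|(M\xi)_\lambda|,|M_{\lambda a}|)$, while $|\xi_a|^2$ increases by $1$. Maximality forces $\log|M_{aa}|^2-\log|(M\xi)_a|^2\le1$, so $|(M\xi)_a|\ge c/2$. The vanishing of the derivative in $\xi_a$ reads
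$$
w_a\overline{\xi_a}=\sum_\lambda w_\lambda\frac{M_{\lambda a}}{(M\xi)_\lambda},
$$
so $|\xi_a|\le2C/c$. In general, we apply this to finite principal submatrices and take a pointwise limit along a subsequence. This is legitimate because the rows are summable.
\end{proof}

\section{Eigenframes}
\label{sec:frames}

The goal of this section is the implication (b) $\Rightarrow$ (c) of Theorem \ref{main-thm}.

\subsection{Why are there eigenframes of the right density?}

\begin{lemma}
\label{frame-lemma}
If $S$ is admissible and $\dens S<d$, then $S$ has an eigenframe over a sequence of density less than $d$.
\end{lemma}

\begin{proof}
Write $m=m_S$. Fix a small $\varepsilon>0$, and a large $L$ to be chosen in terms of $\varepsilon$. Cut each annulus $\{(1+\varepsilon)^{-k-1}<\delta\le(1+\varepsilon)^{-k}\}$ into equal sectors of $\tau$-measure between $L$ and $2L$, leaving uncut the finitely many annuli of measure less than $L$. Call the resulting cells $Q_1,Q_2,\dots$. Their hyperbolic diameters are bounded, and hence so are the masses $m_i=m(Q_i)$.

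\medskip
{\em Step 1: a weighted family of eigenvectors.} Write $dE=\rho\,dm$, where $\rho(w)$ is a positive operator of trace one. Since $E(B)S=\int_Bw\,dE(w)$, we have $\rho(w)S=w\rho(w)$ almost everywhere. Thus the range of $\rho(w)$ lies in $\ker(S-w)^*$, and $\rho(w)$ is in the closed convex hull of the projections $vv^*$ with $v\in\ker(S-w)^*$, $\|v\|=1$. We approximate each $E(Q_i)$ to within $\varepsilon2^{-i}$ by a finite combination of such projections. This gives disjoint finite index sets $F_i$, weights $p_j>0$, and unit vectors $v_j$ with $S^*v_j=\overline{\lambda_j}v_j$, such that
$$
\lambda_j\in Q_i\ \ (j\in F_i),\qquad\sum_{j\in F_i}p_j=m_i,\qquad\Bigl\|\sum_jp_jv_jv_j^*-\id\Bigr\|\le\varepsilon .
$$
Choose $K$ with $4\sqrt{11K}\le\varepsilon K$. By repeating vectors, we may assume that $Kp_j<1$.

\medskip
{\em Step 2: removing the weights.} We claim that there are subsets $J_i\subset F_i$ with
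\begin{equation}
\label{eq:stepA}
\#J_i\le(1+\varepsilon)K(m_i+1),\qquad
\Bigl\|\sum_i\sum_{j\in J_i}v_jv_j^*-K\id\Bigr\|\le2\varepsilon K .
\end{equation}
Let $R$ be an injective positive operator of Hilbert--Schmidt norm $1/2$. Then $\sum p_j\|Rv_j\|^2\le1/2$, so there are numbers $1\le\omega_i\uparrow\infty$ with $\sum_i\omega_i^4\sum_{F_i}p_j\|Rv_j\|^2\le1$. For $j\in F_i$, put
$$
V_j=v_j\oplus\frac{e_i}{\sqrt{m_i+1}}\oplus\omega_iRv_j\ \in\ H\oplus\ell^2\oplus H .
$$
The second component will count the points in each cell, and the third will control tails. We have $\|\sum p_jV_jV_j^*\|\le4$ and $\|V_j\|^2\le2+t_j$, where $t_j=\omega_i^2\|Rv_j\|^2\le\omega_i^2$. Consequently,
$$
\Bigl\|\sum p_j\|V_j\|^2V_jV_j^*\Bigr\|\le8+\sum p_jt_j(2+t_j)\le11 .
$$
Apply Theorem \ref{KLS-thm} to the indices in $F_1\cup\dots\cup F_n$, with Bernoulli variables of mean $Kp_j$. We get $x_j\in\{0,1\}$ with $\|\sum(x_j-Kp_j)V_jV_j^*\|\le\varepsilon K$. The three diagonal blocks yield
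$$
\Bigl\|\sum(x_j-Kp_j)v_jv_j^*\Bigr\|\le\varepsilon K,\qquad\sum_{j\in F_i}x_j\le(1+\varepsilon)K(m_i+1),
$$
$$
\sum_{i\le n}\omega_i^2\sum_{j\in F_i}x_j|\langle Rg,v_j\rangle|^2\le2K\|g\|^2 .
$$
Let $n\to\infty$ along a subsequence on which every $x_j$ stabilizes, and put $J_i=\{j\in F_i:x_j=1\}$. For $f=Rg$, the last inequality shows that the tails of $\sum x_j|\langle f,v_j\rangle|^2$ are small uniformly in $n$. The quadratic form estimate in \eqref{eq:stepA} therefore holds on the range of $R$, which is dense. This proves the claim.

\medskip
{\em Step 3: thinning.} Put $\theta=1-\varepsilon$, fix an integer $k_0>1/\varepsilon$, and let
$$
A_i=\frac{1}{(1-3\varepsilon)K}\sum_{j\in J_i}v_jv_j^*,\qquad k_i=k_0+\Bigl\lceil\frac{\tr A_i}{\theta}\Bigr\rceil .
$$
By \eqref{eq:stepA}, $\sum A_i\ge\frac{1-2\varepsilon}{1-3\varepsilon}\id$ and
\begin{equation}
\label{eq:count}
k_i\le(1+C\varepsilon)m_i+C_\varepsilon ,
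\end{equation}
where $C$ is absolute and $C_\varepsilon$ does not depend on $L$. In particular, the $k_i$ are bounded. For non-empty $J_i$, let $y_{il}$, $1\le l\le k_i$, be independent copies of $(\tr A_i/k_i)^{1/2}v_j$, with $j$ uniform in $J_i$.

Let $H_0\subset H$ be finite-dimensional. For large $n$, Lemma \ref{selection-lemma} applies to the projections onto $H_0$ of the $y_{il}$ with $i\le n$. Since $\tr A_i/k_i\le1$, we obtain sets $J_i'\subset J_i$ with $\#J_i'\le k_i$ and
$$
\sum_i\sum_{j\in J_i'}|\langle f,v_j\rangle|^2\ge\frac{c}{\sup k_i}\,\|f\|^2,\qquad f\in H_0 .
$$
Let $H_0$ increase to a dense subspace, and pass to a subsequence on which every $J_i'$ stabilizes. The sums are dominated by the convergent sums over the $J_i$. So the lower bound persists in the limit, and the upper frame bound holds too. We have found an eigenframe over a sequence $\Lambda$ with at most $k_i$ points in $Q_i$.

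\medskip
{\em Step 4: the density.} Take $L=C_\varepsilon/\varepsilon$ and $\nu=(1+C\varepsilon)m+\varepsilon\tau$. By \eqref{eq:count}, $\#(\Lambda\cap Q_i)\le\nu(Q_i)$ for all but finitely many $i$. If $\lambda$ and $w$ lie in the same cell, then $\delta(\lambda)\le(1+\varepsilon)\delta(w)$ and $|\lambda-w|\lesssim\delta(w)$. Hence
$$
q(a,\lambda)\le(1+\varepsilon)\,q(a,w)+C'\,\frac{\delta(a)\delta(w)^2}{|1-\overline aw|^3},
$$
with $C'$ independent of $a$. By \eqref{eq:FR}, the $\nu$-integral of the last term is bounded uniformly in $a$. The cells that meet $B(a,r)$ lie in $B(a,r')$ with $1-r'\asymp1-r$. Therefore
$$
\sum_{\lambda\in\Lambda\cap B(a,r)}q(a,\lambda)\le(1+\varepsilon)\int_{B(a,r')}q(a,w)\,d\nu(w)+O(1).
$$
It follows that $\dens\Lambda\le(1+\varepsilon)\dens\nu$, which is less than $d$ for small $\varepsilon$.
\end{proof}

\subsection{Continuing eigenvectors}
\label{sec:continuation}

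Suppose that an operator satisfying \eqref{eq:R} has an eigenframe over a tame sequence $\Lambda$. The map $f\mapsto(\langle f,h_\lambda\rangle)_\lambda$ is a similarity onto the following model. The space $H$ is a closed subspace of $\ell^2(\Lambda)$, and
$$
(Sf)_\lambda=\lambda f_\lambda .
$$
This $S$ is admissible, so it satisfies \eqref{eq:R2}. Let $G=(G_{a\lambda})$ be the orthogonal projection of $\ell^2(\Lambda)$ onto $H$. Put $r_0=c/2$ and $\Lambda_a=\Lambda\cap B(a,r_0)$. By \eqref{eq:R2}, $\sum_{\lambda\notin\Lambda_a}|f_\lambda|^2\ge\frac12c^2\|f\|^2$ for $f\in H$. Equivalently,
\begin{equation}
\label{eq:block}
\bigl((\id-G)_{b\lambda}\bigr)_{b,\lambda\in\Lambda_a}\ \ge\ \tfrac12c^2\id .
\end{equation}

For $a\in\Lambda$, $z\in\D\setminus\Lambda$ and $f\in H$, define
\begin{equation}
\label{eq:Gamma}
\Gamma_a(z)f=(a-z)\sum_{\lambda\in\Lambda}\frac{(\id-G)_{a\lambda}\,f_\lambda}{\lambda-z}.
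\end{equation}
This is meromorphic in $z$, with at most simple poles on $\Lambda$. Since $(\id-G)f=0$,
\begin{equation}
\label{eq:intertwine}
\Gamma_a(z)Sf=z\,\Gamma_a(z)f .
\end{equation}
The following estimate is the analytic heart of the proof. It requires no assumption on the index.

\begin{lemma}
\label{key-lemma}
For $0<s\le1$ and $\eta>0$,
$$
\sum_{a\in\Lambda}\int_{\Omega_\eta}q(a,z)^{1+s}\,|\Gamma_a(z)f|^2\,d\tau(z)\lesssim\|f\|^2,\qquad f\in H .
$$
\end{lemma}

\begin{proof}
Let $h_\lambda=Ge_\lambda$. Then $S^*h_\lambda=\overline\lambda h_\lambda$, $G_{a\lambda}=\langle h_\lambda,h_a\rangle$ and $f=\sum f_\lambda h_\lambda$. Put $W=(\id-SS^*)^{1/2}$ and
$$
F(z)=W(\id-zS^*)^{-1}f=\sum_\lambda\frac{f_\lambda\,Wh_\lambda}{1-\overline\lambda z}.
$$
The sum $\sum_k\|WS^{*k}f\|^2$ telescopes, so $F$ lies in the vector-valued Hardy space with norm at most $\|f\|$. Also $\langle Wh_\lambda,Wh_a\rangle=(1-\overline\lambda a)G_{a\lambda}$. It follows that
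\begin{equation}
\label{eq:gram}
\|Wh_a\|^2\le\delta(a),\qquad|G_{a\lambda}|\le q(a,\lambda)^{1/2},\qquad\langle F(a),Wh_a\rangle=f_a .
\end{equation}
Since $f_a=\sum_\lambda G_{a\lambda}f_\lambda$, we have $\Gamma_a(z)f=\sum_\lambda G_{a\lambda}f_\lambda\frac{\lambda-a}{\lambda-z}$. The identity
$$
\frac{\lambda-a}{\lambda-z}=\frac{1-\overline\lambda a}{1-\overline\lambda z}+\frac{(z-a)\,\delta(\lambda)}{(\lambda-z)(1-\overline\lambda z)}
$$
now gives
$$
\Gamma_a(z)f=\langle F(z),Wh_a\rangle+R_a(z),\qquad
R_a(z)=(z-a)\sum_\lambda\frac{G_{a\lambda}\,f_\lambda\,\delta(\lambda)}{(\lambda-z)(1-\overline\lambda z)} .
$$

{\em The first term.} By \eqref{eq:gram},
$$
|\langle F(z),Wh_a\rangle|^2\le2|f_a|^2+2\delta(a)\|F(z)-F(a)\|^2 .
$$
The terms $|f_a|^2$ contribute $O(\|f\|^2)$ by \eqref{eq:FR2}. Next,
$$
\int q(a,z)^{1+s}\|F(z)-F(a)\|^2d\tau\lesssim\int q(a,z)^{1+s}\,\delta(z)^2\|F'(z)\|^2d\tau .
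$$
For $a=0$ this is a comparison of Taylor coefficients, and the general case follows by M\"obius invariance. Multiply by $\delta(a)$ and sum over $a$. By \eqref{eq:FR2} and the Littlewood--Paley identity, the total is at most a constant times $\int\delta\,\|F'\|^2|dz|^2\lesssim\|f\|^2$.

{\em The second term.} Write $d=|1-\overline\lambda z|$. On $\Omega_\eta$ we have $|\lambda-z|\ge\eta d$, so by \eqref{eq:gram},
$$
|R_a(z)|\lesssim\sum_\lambda|f_\lambda|\,\frac{\delta(\lambda)^{3/2}}{d^2}\cdot\frac{\delta(a)^{1/2}\,|1-\overline az|}{|1-\overline a\lambda|}.
$$
By Minkowski's inequality,
$$
\Bigl(\sum_aq(a,z)^{1+s}|R_a(z)|^2\Bigr)^{1/2}\lesssim\sum_\lambda|f_\lambda|\,\frac{\delta(\lambda)^{3/2}\delta(z)^{(1+s)/2}}{d^2}\,\Sigma(z,\lambda)^{1/2},
$$
where
$$
\Sigma(z,\lambda)=\sum_a\frac{\delta(a)^{2+s}}{|1-\overline az|^{2s}\,|1-\overline a\lambda|^2}.
$$
Group the points $a$ according to the dyadic size $\ell$ of the smaller of $|1-\overline az|$ and $|1-\overline a\lambda|$. The larger of the two is $\gtrsim\max(\ell,d)$. As $s\le1$, the denominator is $\gtrsim\ell^2\max(\ell,d)^{2s}$, and \eqref{eq:FR} gives
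$$
\Sigma(z,\lambda)\lesssim\sum_{\ell\text{ dyadic}}\frac{\ell^s}{\max(\ell,d)^{2s}}\lesssim d^{-s}.
$$
Since $\delta(\lambda)\le2d$, we conclude that
$$
\Bigl(\sum_aq(a,z)^{1+s}|R_a(z)|^2\Bigr)^{1/2}\lesssim\sum_\lambda q(z,\lambda)^{(1+s)/2}\,|f_\lambda| .
$$
By the last estimate in \eqref{eq:FR2} and Schur's test with the function $\delta^{1/2}$, the kernel $q^{(1+s)/2}$ maps $\ell^2(\Lambda)$ boundedly into $L^2(\tau)$. This proves the lemma.
\end{proof}

\subsection{Why can the points be separated?}

\begin{lemma}
\label{separation-lemma}
In the setting of Section \ref{sec:continuation}, for every $\varepsilon>0$ the operator $S$ has an eigenframe over a separated sequence $\Lambda'$ with $\dens\Lambda'\le(1+\varepsilon)\dens\Lambda$.
\end{lemma}

\begin{proof}
Fix $a\in\Lambda$. By \eqref{eq:block}, there are uniformly bounded coefficients $x_b$, $b\in\Lambda_a$, such that $\sum_bx_b(\id-G)_{b\lambda}$ equals $1$ for the index $\lambda=a$ and $0$ for the other indices in $\Lambda_a$. Set
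$$
\Theta_a(z)f=\sum_{b\in\Lambda_a}x_b\,\frac{a-z}{b-z}\,\Gamma_b(z)f
=f_a+(a-z)\sum_{\lambda\notin\Lambda_a}\sum_{b\in\Lambda_a}\frac{x_b(\id-G)_{b\lambda}f_\lambda}{\lambda-z}.
$$
This function is holomorphic in $B(a,r_0)$, equals $f_a$ at $a$, and satisfies \eqref{eq:intertwine}.

Since $\Lambda$ is tame, we can fix $\eta>0$ so small that for every $a$, the circle $\partial B(a,t)$ lies in $\Omega_\eta$ for at least half of the radii $t\in(2r_0/3,r_0)$. Averaging Cauchy's estimate over these circles, we get
$$
\sup_{B(a,r_0/2)}|\Theta_af|^2\lesssim\int_{B(a,r_0)\cap\Omega_\eta}|\Theta_af|^2d\tau
\lesssim\sum_{b\in\Lambda_a}\int_{\Omega_\eta}q(b,z)^2|\Gamma_b(z)f|^2d\tau .
$$
Each $b$ belongs to boundedly many $\Lambda_a$. By Lemma \ref{key-lemma}, the sum of the left side over $a$ is $\lesssim\|f\|^2$. So if $t<r_0/4$ and $a'\in B(a,t)$ for each $a$, the Schwarz lemma gives
$$
\sum_a|\Theta_a(a')f-f_a|^2\lesssim t^2\|f\|^2 .
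$$
For small $t$, the functionals $\Theta_a(a')$ therefore form an eigenframe over $\Lambda'=(a')$. As $\Lambda$ is tame, the points $a'$ can be chosen one after another so that $\Lambda'$ is separated. Finally, $q(z,a')\le(1+Ct)\,q(z,a)$ for all $z$, which gives the bound on the density.
\end{proof}

\section{The embedding}
\label{sec:embedding}

\begin{theorem}
\label{embedding-thm}
If $T$ satisfies \eqref{eq:R} and has an eigenframe over a separated sequence $\Lambda$ with $\dens\Lambda<\alpha+1$, then $T$ is similar to a part of $A^2_\alpha$.
\end{theorem}

We work in the model of Section \ref{sec:continuation}. Choose $0<s\le1$ with $\dens\Lambda<\alpha+1-2s$. Let $g_a$ be the functions of Theorem \ref{seip-thm} for $t=(\alpha+1)/2-s$, and set
$$
\psi_a(z)=g_a(z)\,\frac{\delta(a)^{3/2+s}}{(1-\overline az)^{2+2s}} .
$$
Then $\psi_a(a)=\delta(a)^{-(\alpha+2)/2}$, $\psi_a$ vanishes on the rest of $\Lambda$, and
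\begin{equation}
\label{eq:peak}
\delta(z)^{(\alpha+2)/2}|\psi_a(z)|\lesssim\Bigl(\frac{\delta(a)}{\delta(z)}\Bigr)^{1/2}q(a,z)^{1+s}.
\end{equation}
For a bounded sequence $\xi$ to be chosen, define
$$
(Xf)(z)=\sum_{a\in\Lambda}\xi_a\,\psi_a(z)\,\Gamma_a(z)f .
$$
Each term is holomorphic in $\D$, because $\Gamma_a$ is regular at $a$ and its poles are cancelled by the zeros of $\psi_a$.

\subsection{Why is $X$ bounded?}

Let $X_Af$ be the sum over a finite set $A\subset\Lambda$. By \eqref{eq:peak} and Cauchy--Schwarz,
$$
\delta(z)^{\alpha+2}|X_Af(z)|^2\lesssim\Bigl(\sum_{a\in\Lambda}\frac{\delta(a)}{\delta(z)}\,q(a,z)^{1+s}\Bigr)\sum_{a\in A}q(a,z)^{1+s}|\Gamma_a(z)f|^2 .
$$
The first factor is bounded by \eqref{eq:FR2}. Using \eqref{eq:holes}, we obtain
$$
\|X_Af\|^2_{A^2_\alpha}\lesssim\sum_{a\in A}\int_{\Omega_\eta}q(a,z)^{1+s}|\Gamma_a(z)f|^2d\tau .
$$
By Lemma \ref{key-lemma}, the series for $Xf$ converges in $A^2_\alpha$, and $X:H\to A^2_\alpha$ is bounded. By \eqref{eq:intertwine}, $XSf=z\,Xf$.

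\subsection{Why is $X$ bounded below?}

Evaluating the series at $\lambda\in\Lambda$ with the help of \eqref{eq:Gamma}, we find that every term is a multiple of the single coordinate $f_\lambda$. Namely,
$$
\delta(\lambda)^{(\alpha+2)/2}\,(Xf)(\lambda)=(M\xi)_\lambda\,f_\lambda,
$$
where
$$
M_{aa}=1-G_{aa},\qquad M_{\lambda a}=-\delta(\lambda)^{(\alpha+2)/2}\,\psi_a'(\lambda)\,(\lambda-a)\,G_{a\lambda}\quad(\lambda\ne a).
$$
By \eqref{eq:block}, $M_{aa}\ge c^2/2$. By \eqref{eq:gram}, $|\lambda-a|\,|G_{a\lambda}|\le(\delta(a)\delta(\lambda))^{1/2}$. Together with Cauchy's estimate applied to \eqref{eq:peak}, this gives
$$
|M_{\lambda a}|\lesssim\frac{\delta(a)}{\delta(\lambda)}\,q(a,\lambda)^{1+s}.
$$
In view of \eqref{eq:FR2}, $\sum_a|M_{\lambda a}|\lesssim1$ and $\sum_\lambda\delta(\lambda)|M_{\lambda a}|\lesssim\delta(a)$. Lemma \ref{plank-lemma}, with $w_\lambda=\delta(\lambda)$, provides a bounded sequence $\xi$ with $|(M\xi)_\lambda|\ge c^2/4$ for all $\lambda$. Since $\Lambda$ is separated, for this $\xi$ we have
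$$
\|Xf\|^2_{A^2_\alpha}\gtrsim\sum_\lambda\delta(\lambda)^{\alpha+2}|Xf(\lambda)|^2\gtrsim\sum_\lambda|f_\lambda|^2=\|f\|^2 .
$$
So $XH$ is a closed invariant subspace, and $X$ is the similarity required in Theorem \ref{embedding-thm}. \qed

\begin{proof}[Proof of Theorem \ref{main-thm}]
A part of $A^2_\beta$ is admissible, and its trace measure is at most that of the whole space, which is $(\beta+1)\tau$. Hence (a) implies (b). Lemmas \ref{frame-lemma} and \ref{separation-lemma} show that (b) implies (c), since (c) is invariant under similarity. If (c) holds, then by Theorem \ref{embedding-thm}, $T$ is similar to a part of $A^2_\beta$ for every $\beta>\dens\Lambda-1$. This gives (a) and the final assertion.
\end{proof}

\section{Operators of finite index}

\subsection{Why does the curvature determine the density?}

Let $S$ be admissible of finite index $n$, and write $m=m_S$. Since $S-z$ is bounded below for all $z\in\D$, every $\varphi_a(S)$ has index $n$.

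\begin{lemma}
The measure $m$ is tame. In particular, $\dens S<\infty$.
\end{lemma}

\begin{proof}
Let $c$ be as in \eqref{eq:R2} and $B=B(0,c/2)$. If $f=S^kg$, then
$$
\langle E(B)f,f\rangle\le(c/2)^{2k}\|g\|^2\le4^{-k}\|f\|^2 .
$$
The space $H$ is the orthogonal sum of $\bigcap_kS^kH$ and the $n$-dimensional spaces $S^kH\ominus S^{k+1}H$. Hence $m(B)\le4n/3$. Applying this to $\varphi_a(S)$ gives the same bound for $m(B(a,c/2))$.
\end{proof}

\begin{lemma}
\label{trace-lemma}
There is a smooth bounded function $b$ on $\D$ such that
\begin{equation}
\label{eq:trace}
\delta(z)^2\,\partial\db\,(u_S-b)(z)=\int_\D q(z,w)^2\,dm(w).
\end{equation}
\end{lemma}

\begin{proof}
For a bounded function $\chi$, the Hilbert--Schmidt norm of $\int\chi\,dE$ is at most $\|\chi\|_{L^2(m)}$. Consider
$$
A(z)=\varphi_z(S)^*\varphi_z(S)=\id-\int q(z,w)\,dE(w).
$$
By \eqref{eq:FR2}, $\id-A(z)$ is uniformly bounded in the Hilbert--Schmidt norm. It is smooth in that norm, since the $z$-derivatives of $q(z,w)$ are $O(\delta(w))$ locally uniformly in $z$. As $c^2\id\le A(z)\le\id$, the function
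$$
b(z)=\tr\bigl(\log A(z)+\id-A(z)\bigr)
$$
is smooth and bounded. Replacing $S$ by $\varphi_a(S)$ replaces $b$ by $b\circ\varphi_a$, and $u_S$ by $u_S\circ\varphi_a$ plus a harmonic function. It is therefore enough to check \eqref{eq:trace} at $z=0$.

Write $A=S^*S$, $C=\id-A$ and $Z=C-S^*CS=\int\delta^2dE$. Then $\tr Z$ is the right side of \eqref{eq:trace} at $0$. At $z=0$, the derivatives of $A(z)$ are
$$
\partial A=-S^*C,\qquad\db A=-CS,\qquad\partial\db A=Z,
$$
so that
$$
\partial\db b=\tr(A^{-1}Z)-\tr Z-\tr(A^{-1}S^*CA^{-1}CS).
$$
Let $P$ be the projection onto $\ker S^*$ and $U=SA^{-1/2}$, so that $UU^*=SA^{-1}S^*=\id-P$. The last trace equals $\tr(C^2A^{-1})-\tr(PC^2A^{-1})$. Since $CA^{-1}=C+C^2A^{-1}$,
$$
\tr(A^{-1}Z)=\tr(CA^{-1}-U^*CU)=\tr(C-U^*CU)+\tr(C^2A^{-1}).
$$
With $Y=C^{1/2}U$, we have $C-U^*CU=[Y,Y^*]+C^{1/2}PC^{1/2}$. The commutator is thus of trace class. Its trace is zero, because its diagonal vanishes in an eigenbasis of the compact operator $Y+Y^*$. So $\tr(C-U^*CU)=\tr(PC)$, and altogether
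$$
\partial\db b(0)=\tr(PCA^{-1})-\tr Z=\tr(PA^{-1})-n-\tr Z .
$$
On the other hand, we may take the $\gamma_i(0)$ orthonormal. Differentiating $S^*\gamma_i=\overline z\gamma_i$ gives $S^*\db\gamma_i=\gamma_i$ at $0$, whence $(\id-P)\db\gamma_i=SA^{-1}\gamma_i$. Therefore
$$
\partial\db u_S(0)=\sum_i\|(\id-P)\db\gamma_i(0)\|^2-n=\tr(PA^{-1})-n .
$$
Subtracting gives \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite-thm}]
We have $q(z,w)^2=-\delta(z)^2\partial_z\db_zq(z,w)$, and
$$
\Psi_r(w):=q(0,w)-\int_0^{2\pi}q(re^{i\theta},w)\frac{d\theta}{2\pi}=\frac{r^2\,\delta(w)^2}{1-r^2|w|^2}.
$$
So Green's formula and Lemma \ref{trace-lemma} give, uniformly in $a$ and $r$,
\begin{equation}
\label{eq:jensen}
\int_0^{2\pi}u_S\bigl(\varphi_a(re^{i\theta})\bigr)\frac{d\theta}{2\pi}-u_S(a)=\int_\D\Psi_r\circ\varphi_a\,dm+O(1).
\end{equation}
On $B(0,r)$ we have $0\le\delta-\Psi_r\le1-r^2$, and outside it $\Psi_r\le\delta^2/(1-r^2)$. For a tame measure, $B(0,r)$ has mass $O(1/(1-r))$, and the integral of $\delta^2$ over its complement is $O(1-r)$. Thus the right side of \eqref{eq:jensen} is $\int_{B(a,r)}q(a,w)\,dm(w)+O(1)$, which proves \eqref{eq:dens-formula}.

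It follows that similar admissible operators of finite index have the same density. Every part of $A^2_\alpha$ has density at most $\alpha+1$, which gives the negative assertion. The positive one is contained in Theorem \ref{main-thm}.
\end{proof}

\subsection{What happens for direct sums?}

\begin{proof}[Proof of Corollary \ref{sum-cor}]
When the $\beta_i$ are bounded above, the shift on $\bigoplus A^2_{\beta_i}$ is admissible, with trace measure $\sum(\beta_i+1)\,\tau$. By Theorems \ref{main-thm} and \ref{finite-thm}, it only remains to exclude equality when $2\le n<\infty$.

Suppose that $\sum(\beta_i+1)=\alpha+1$, and that the direct sum is similar to $S|_M$, where $S$ is the shift on $A^2_\alpha$. Let $\nu=(\alpha+1)\tau-m_{S|_M}$, which is the trace of the compression of $E$ to $M^\perp$. Applying \eqref{eq:jensen} to the two similar operators shows that $\int\Psi_r\,d\nu$ is bounded. Since $\Psi_r\uparrow\delta$, we get $\int\delta\,d\nu<\infty$.

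Let $N$ be the compression of $S$ to $M^\perp$. On monomials one checks that $\id-SS^*\le\frac{\alpha+2}{\alpha+1}(\id-S^*S)$. Hence
$$
\tr(\id-NN^*)\lesssim\int\delta\,d\nu<\infty .
$$
Both $N^k$ and $N^{*k}$ tend to zero strongly. Telescoping in two ways, we find
$$
\tr(\id-N^*N)=\sum_{k\ge0}\bigl\|(\id-N^*N)^{1/2}N^k(\id-NN^*)^{1/2}\bigr\|_{\rm HS}^2=\tr(\id-NN^*).
$$
The operators $N^*N$ and $NN^*$ are unitarily equivalent off their kernels, so $N$ is Fredholm of index zero. The Fredholm index is additive for block triangular operators. Thus $S|_M$ and $S$ have the same index, which contradicts $n\ge2$.
\end{proof}

\subsection{What does the inner function remember?}

\begin{proof}[Proof of Corollary \ref{inner-cor}]
By Theorem \ref{finite-thm}, $S$ is similar to the shift on an invariant subspace of $A^2_1$ of index one. By Shimorin's theorem \cite{shimorin} it is singly generated, and by Theorem \ref{ivrii-thm} it equals $[I']$ for an inner function $I$. It remains to show that
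\begin{equation}
\label{eq:kernel}
\sup_{p\in H^\infty\setminus\{0\}}\frac{|p(a)|^2}{\|pI'\|^2_{A^2_1}}\asymp\frac{1}{\delta(a)\,(1-|I(a)|^2)^2},
\end{equation}
for then the functionals $pI'\mapsto p(a)$ serve as the basis $\gamma_1(a)$ for the shift on $[I']$.

Let $J=\varphi_{I(a)}\circ I\circ\varphi_a$. The unitary map $g\mapsto(g\circ\varphi_a)(\varphi_a')^{3/2}$ of $A^2_1$ sends $pI'$ to $\tilde pJ'$, where $p\mapsto\tilde p$ is a bijection of $H^\infty$ and $|\tilde p(0)|^2=|p(a)|^2\delta(a)(1-|I(a)|^2)^2$. So we may assume that $a=0$ and $I(0)=0$.

The lower bound follows by taking $p=1$, since $\|I'\|_{A^2_1}\lesssim\|I\|_{H^2}=1$. For the upper bound, let $w=|p|^2(1-|I|^2)^2$. Off the zeros of $p$, we have $\Delta w\ge w\,\Delta\log w=-8|pI'|^2$. The circular means of $w$ tend to zero because $I$ is inner. By Green's formula,
$$
|p(0)|^2\le\frac4\pi\int_\D|pI'|^2\log\frac1{|z|}\,|dz|^2\lesssim\|pI'\|^2_{A^2_1}.
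$$
This proves \eqref{eq:kernel}.
\end{proof}

\section{Further remarks and open problems}

\begin{enumerate}
\item For a fixed $\alpha$, our results leave open which operators of density exactly $\alpha+1$ are similar to parts of $A^2_\alpha$. Corollary \ref{sum-cor} shows that the answer cannot be read off from the trace measure alone.

\item By Theorem \ref{main-thm}, the infimum of the numbers $\alpha+1$ for which $T$ is similar to a part of $A^2_\alpha$ equals the infimum of $\dens S$ over the admissible operators $S$ similar to $T$. For finite index it is given by \eqref{eq:dens-formula}. Is there a comparable formula when the index is infinite?

\item Does Theorem \ref{finite-thm} extend to hyponormal operators, with the density defined by \eqref{eq:dens-formula}?
\end{enumerate}

\end{document}
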